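\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bG{\mathbb{G}}
\newcommand\bR{\mathbb{R}}
\newcommand\bW{\mathbb{W}}
\newcommand\bY{\mathbb{Y}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\ga{\mathfrak{a}}
\newcommand\gb{\mathfrak{b}}

\begin{document}

\title[Expansion of finite difference schemes]
{A short proof of the error expansion for finite difference schemes
for linear stochastic PDEs in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gy\"ongy and Krylov proved that spatial finite difference
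approximations of linear parabolic stochastic PDEs can be expanded in
powers of the mesh size $h$, so that Richardson's method applies to
them. We obtain their theorem, with the same smoothness requirements,
by iterating one identity: the error of the scheme, divided by $h$,
solves the same scheme with new free terms.
\end{abstract}

\maketitle

\section{Introduction}

Replacing the space derivatives in a nondegenerate linear parabolic
stochastic PDE (SPDE) by finite differences with step $h$ gives an
approximation $u^h$ of the solution $u$. Gy\"ongy and Krylov \cite{GK}
showed that
\begin{equation}\label{intro}
u^h=u+hu^{(1)}+\dots+\frac{h^k}{k!}u^{(k)}+O(h^{k+1})
\end{equation}
in the mean square of the supremum norm, provided the smoothness index
$m$ of the coefficients and data exceeds $k+1+d/2$. Richardson's method
\cite{Ri} then gives approximations of order $k+1$. The purpose of this
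paper is to prove this result in a simpler way. Theorem \ref{main}
below covers Theorems 2.2 and 2.3 of \cite{GK}, and Theorem \ref{rich}
covers the acceleration results, Theorems 2.4, 2.5 and 4.4 there.

The proof in \cite{GK} follows the classical plan for error expansions,
for which see \cite{Sg} and \cite{St}. The difference operators are
expanded to order $k$ with estimates of the remainder operators, a
triangular system of SPDEs for $u^{(1)},\dots,u^{(k)}$ is set up and
solved, and an equation for the remainder is found by rearranging
double sums. These are Lemma 3.3, Theorem 3.4 and Lemma 3.5 of
\cite{GK}. The same plan is adapted to degenerate equations in
\cite{Gy} and \cite{GG}. Extensions of the result to time discretized
schemes and to finite elements are given in \cite{Ha} and \cite{GM}.

We replace these three steps by a computation of first order. The point
is to let the free terms of the scheme depend smoothly on $h$. This
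larger class of problems is closed under the operation
$$
u^h\longmapsto (u^h-u)/h,
$$
and the operation costs one derivative. Performing it $k+1$ times gives
\eqref{intro}. The difference operators are never expanded, no
equations for the $u^{(j)}$ have to be known in advance, and there are
no cancellations to verify. Two further steps of \cite{GK} disappear.
The stability estimate needs no induction on the number of derivatives,
since it follows from a single coercivity inequality, and the return
from $\bR^d$ to the grid needs no mollification.

Removing the terms of an error expansion one at a time is the idea of
the proof by Hairer and Lubich \cite{HL} for ordinary differential
equations, which is the closest precedent we know. Our division by $h$
is Hadamard's lemma. An abstract approach to expansions in a parameter,
applied to splitting methods, is developed in \cite{GK06}. In
\cite{GK11} solutions of monotone schemes are differentiated in $h$, at
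the price of three derivatives in $x$ for each one in $h$. Here only
the free terms are differentiated in $h$. From \cite{GK} we keep the
device of solving the scheme on all of $\bR^d$, the use of formula
\eqref{avg}, the energy method for stability, and the argument for the
embedding \eqref{grid}. All of this is proved below. Besides basic
stochastic calculus in Hilbert spaces and Sobolev's embedding we quote
only the classical solvability theorem for the SPDE, Theorem
\ref{classical}. It does not involve the scheme, and it is quoted in
\cite{GK} as well.

We end this section with notation. Fix $T\in(0,\infty)$ and a complete
probability space with a filtration $(\cF_t)$, such that $\cF_0$
contains the null sets. Let $w^1,w^2,\dots$ be independent
$(\cF_t)$-Wiener processes and $\cP$ the predictable $\sigma$-algebra.
Repeated indices are summed. We write $D_i=\partial/\partial x^i$ for
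$i=1,\dots,d$, $D_0$ for the identity, and $D^\gamma$ for the
derivative with multi-index $\gamma$. For an integer $s\ge0$, the
Sobolev space $W^s_2$ of real-valued or $l_2$-valued functions on
$\bR^d$ has the inner product
$(\phi,\chi)_s=\sum_{|\gamma|\le s}(D^\gamma\phi,D^\gamma\chi)_{L_2}$
and the norm $\|\cdot\|_s$. If $s>d/2$, its elements are identified
with their continuous versions. We set
$$
\bW^s=L_2(\Omega\times[0,T],\cP;W^s_2),\qquad
\bY^s=\bW^s\times\bW^{s+1}.
$$
Here $\bY^s$ is the Hilbert space of pairs of free terms $F=(f,g)$,
with $f$ real-valued and $g=(g^\rho)$ taking values in $l_2$.

\section{Formulation of the main results}

The SPDE to be approximated is
\begin{equation}\label{spde}
du_t=(\cL_tu_t+f_t)\,dt+(\cM^\rho_tu_t+g^\rho_t)\,dw^\rho_t
\quad\text{on }[0,T]\times\bR^d,
\end{equation}
where $\cL=a^{\alpha\beta}D_\alpha D_\beta$ and
$\cM^\rho=b^{\alpha\rho}D_\alpha$, with
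$\alpha,\beta\in\{0,\dots,d\}$. The real functions
$a^{\alpha\beta}=a^{\beta\alpha}$ and the $l_2$-valued functions
$b^\alpha$ are $\cP\otimes\mathcal B(\bR^d)$-measurable. An integer
$m\ge1$ and constants $K,\kappa>0$ are fixed, and the four assumptions
of this section are in force throughout the paper.

\begin{assumption}\label{A1}
The derivatives in $x$ of $a^{\alpha\beta}$ of orders $0,\dots,m$, and
of $b^\alpha$ of orders $0,\dots,m+1$, are continuous in $x$ and
bounded by $K$. For all $\omega,t,x$ and $z\in\bR^d$,
$$
\sum_{i,j=1}^d(2a^{ij}-b^{i\rho}b^{j\rho})z^iz^j\ge\kappa|z|^2.
$$
\end{assumption}

\begin{assumption}\label{A2}
The initial value $u_0$ is in $L_2(\Omega,\cF_0;W^{m+1}_2)$, and
$(f,g)\in\bY^m$. We put
$\cK_m^2=E\|u_0\|_{m+1}^2+\|(f,g)\|_{\bY^m}^2$.
\end{assumption}

The next statement is the case $p=2$ of Theorem 5.1, Remark 5.6 and
Theorem 7.1 in \cite{Kr}.

\begin{theorem}\label{classical}
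Let $s\in\{1,\dots,m\}$, $\psi\in L_2(\Omega,\cF_0;W^{s+1}_2)$ and
$F\in\bY^s$. Then \eqref{spde}, with initial value $\psi$ and free
terms $F$, has exactly one solution $v\in\bW^{s+2}$. It is a continuous
$W^{s+1}_2$-valued process, and
$$
E\sup_{t\le T}\|v_t\|_{s+1}^2+\|v\|_{\bW^{s+2}}^2
\le N\big(E\|\psi\|_{s+1}^2+\|F\|_{\bY^s}^2\big)
$$
with $N=N(d,m,K,\kappa,T)$.
\end{theorem}

We denote this solution by $S^0(\psi,F)$ and put $u=S^0(u_0,(f,g))$.

To describe the scheme, fix a finite set $\Lambda\subset\bR^d$ with
$0\in\Lambda$, and let $\Lambda_0=\Lambda\setminus\{0\}$. From now on
$N$ stands for constants depending only on $d,m,K,\kappa,T$ and
$\Lambda$. For $\lambda\in\Lambda_0$ put
$$
\delta_{h,\lambda}\phi(x)=\frac{\phi(x+h\lambda)-\phi(x)}{h}
\quad(h\ne0),\qquad
\delta_{0,\lambda}=\partial_\lambda=\lambda^iD_i.
$$
For $\lambda=0$ both $\delta_{h,\lambda}$ and $\partial_\lambda$ mean
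the identity. For $h\in\bR$ define
$$
L^h=\sum_{\lambda,\mu\in\Lambda}
\ga^{\lambda\mu}\delta_{h,\lambda}\delta_{-h,\mu},\qquad
M^{h,\rho}=\sum_{\lambda\in\Lambda}\gb^{\lambda\rho}\delta_{h,\lambda},
$$
where the real functions $\ga^{\lambda\mu}$ and the $l_2$-valued
functions $\gb^\lambda$ are $\cP\otimes\mathcal B(\bR^d)$-measurable.
The scheme with step $h\neq0$ is
\begin{equation}\label{scheme}
du^h_t=(L^h_tu^h_t+f_t)\,dt+(M^{h,\rho}_tu^h_t+g^\rho_t)\,dw^\rho_t.
\end{equation}

\begin{assumption}\label{A3}
The derivatives in $x$ of $\ga^{\lambda\mu}$ and $\gb^\lambda$ of
orders $0,\dots,m$ are continuous in $x$ and bounded by $K$. For all
$\omega,t,x$ and real $z_\lambda$,
$$
\sum_{\lambda,\mu\in\Lambda_0}
(2\ga^{\lambda\mu}-\gb^{\lambda\rho}\gb^{\mu\rho})z_\lambda z_\mu
\ge\kappa\sum_{\lambda\in\Lambda_0}z_\lambda^2.
$$
\end{assumption}

\begin{assumption}\label{A4}
The scheme is consistent: $L^0=\cL$ and $M^{0,\rho}=\cM^\rho$.
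\end{assumption}

In \cite{GK} consistency is expressed by identities between the
coefficients, which give Assumption \ref{A4} at once.

For fixed $h\ne0$ and $0\le s\le m$, the operators $L^h$ and
$M^h=(M^{h,\rho})$ are bounded in $W^s_2$, uniformly in $(\omega,t)$.
So \eqref{scheme}, with initial value
$\psi\in L_2(\Omega,\cF_0;W^s_2)$ and free terms $F\in\bY^s$, is an
It\^o equation in $W^s_2$ with Lipschitz coefficients. It has a unique
continuous adapted solution $v$, and $E\sup_t\|v_t\|_s^2<\infty$. By
uniqueness in $L_2$ this solution does not depend on $s$. We denote it
by $S^h(\psi,F)$ and put $u^h=S^h(u_0,(f,g))$.

The grid $\bG_h$ is the additive group generated by $h\Lambda$. For
$\lambda\in\Lambda^n$ we write
$\delta_{h,\lambda}=\delta_{h,\lambda_1}\cdots\delta_{h,\lambda_n}$,
which is the identity if $n=0$. Finally, $\bar h=\min(|h|,1)$.

\begin{theorem}\label{main}
Let $k,n\ge0$ be integers such that $m>k+n+1+d/2$. Then there are
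continuous adapted random fields $u^{(0)}=u,u^{(1)},\dots,u^{(k)}$ on
$[0,T]\times\bR^d$, independent of $h$, such that the remainder in
\begin{equation}\label{expansion}
u^h=\sum_{j=0}^k\frac{h^j}{j!}u^{(j)}+R^h
\end{equation}
satisfies, for all $h\ne0$ and $\lambda\in\Lambda^n$,
\begin{equation}\label{sup}
E\sup_{t\le T}\sup_{x\in\bR^d}|\delta_{h,\lambda}R^h_t(x)|^2
\le Nh^{2(k+1)}\cK_m^2.
\end{equation}
If the grid is discrete, then the restrictions of $u^h$ and $R^h$ to
$\bG_h$ are continuous $l_2(\bG_h)$-valued processes, the first of them
is the unique solution of \eqref{scheme} in $l_2(\bG_h)$ with initial
value $u_0$, and
\begin{equation}\label{sum}
E\sup_{t\le T}\sum_{x\in\bG_h}
|\delta_{h,\lambda}R^h_t(x)|^2\,\bar h^d
\le Nh^{2(k+1)}\cK_m^2.
\end{equation}
\end{theorem}

\begin{remark}
The second part of the theorem makes explicit two conventions of
\cite{GK}, and neither can be avoided. First, working in $l_2(\bG_h)$
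presupposes a discrete grid (cf.\ \cite{GG}). Otherwise $\bG_h$ has no
isolated points, and a continuous function that is square summable over
$\bG_h$ vanishes on it. Second, the weight $|h|^d$ in \cite{GK} comes
from Lemma 4.2 there, which assumes $|h|<1$, so that $|h|=\bar h$. For
large $h$ that weight is not admissible. Indeed, for the usual scheme
for the heat equation in $\bR^3$, with $k=n=0$ and $u_0=e^{-|x|^2}$,
we have $R^h_T(0)\to u_0(0)-u_T(0)\ne0$ as $h\to\infty$, while $h^3$ is
not $O(h^2)$.
\end{remark}

Theorem \ref{main} is proved in Section \ref{proofs}. To apply it, let
$q=\lfloor k/2\rfloor$, and let the numbers $c_j$ and $\tilde c_j$
solve the Vandermonde systems
$$
\sum_{j=0}^kc_j2^{-ij}=\mathbf 1_{i=0}\quad(0\le i\le k),\qquad
\sum_{j=0}^q\tilde c_j4^{-ij}=\mathbf 1_{i=0}\quad(0\le i\le q).
$$
The extrapolated approximations are
$$
\bar u^h=\sum_{j=0}^kc_ju^{2^{-j}h},\qquad
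\tilde u^h=\sum_{j=0}^q\tilde c_ju^{2^{-j}h}.
$$
Call the scheme \emph{even} if $L^{-h}=L^h$ and $M^{-h}=M^h$. As
$\delta_{-h,\lambda}=-\delta_{h,-\lambda}$ for $\lambda\neq0$, this is
so when $\Lambda=-\Lambda$,
$\ga^{-\lambda,-\mu}=\ga^{\lambda\mu}$ for
$\lambda,\mu\in\Lambda_0$, and $\ga^{\lambda0}$, $\ga^{0\lambda}$,
$\gb^\lambda$ are odd in $\lambda\in\Lambda_0$. The symmetric scheme of
\cite[Example 2.2]{GK} is of this kind.

\begin{theorem}\label{rich}
Under the conditions of Theorem \ref{main}, estimate \eqref{sup}, and
for discrete grids also \eqref{sum}, hold with $\bar u^h-u$ in place of
$R^h$. If the scheme is even, then $u^{(j)}=0$ for odd $j\le k$, and
the same estimates hold for $\tilde u^h-u$.
\end{theorem}

\begin{proof}
By \eqref{expansion} we have $\bar u^h-u=\sum_jc_jR^{2^{-j}h}$. The
operator $\delta_{h,\lambda}$ is an average of translates of
$\delta_{2^{-j}h,\lambda}$ by vectors of
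$\bG_{2^{-j}h}\supset\bG_h$, so Theorem \ref{main} estimates each term.
For an even scheme $u^h=u^{-h}$ by uniqueness. The odd part of the
polynomial in \eqref{expansion} then equals $(R^{-h}-R^h)/2$. It has
degree at most $k$ and is $O(h^{k+1})$ by \eqref{sup}, so it vanishes.
Hence $\tilde u^h-u=\sum_j\tilde c_jR^{2^{-j}h}$, and we conclude as
before.
\end{proof}

\section{Auxiliary facts}

We need two lemmas, one on stability and one on division by $h$. Both
use the formula
\begin{equation}\label{avg}
\delta_{h,\lambda}\phi
=\int_0^1(\partial_\lambda\phi)(\cdot+\theta h\lambda)\,d\theta,
\qquad h\in\bR,\quad\lambda\in\Lambda.
\end{equation}
In particular, for $0\le s\le m$,
\begin{equation}\label{loss}
\|\delta_{h,\lambda}\phi\|_s\le N\|\phi\|_{s+1}.
\end{equation}

\begin{lemma}\label{stab}
Let $0\le s\le m$, $\psi\in L_2(\Omega,\cF_0;W^s_2)$, $F\in\bY^s$ and
$h\ne0$. Then $v=S^h(\psi,F)$ satisfies
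$$
E\sup_{t\le T}\|v_t\|_s^2
+E\int_0^T\sum_{\lambda\in\Lambda}\|\delta_{h,\lambda}v_t\|_s^2\,dt
\le N\big(E\|\psi\|_s^2+\|F\|_{\bY^s}^2\big).
$$
\end{lemma}

\begin{proof}
In this proof $(f,g)$ denotes $F$, and all sums over $\lambda,\mu$ run
over $\Lambda_0$. Fix $(\omega,t)$ and $\phi\in W^s_2$, and put
$$
[\phi]^2=\sum_\lambda\|\delta_{h,\lambda}\phi\|_s^2,\qquad
X=\|\phi\|_s+\|f\|_s+\|g\|_s.
$$
For $|\gamma|\le s$ let $\chi_\lambda=\delta_{h,\lambda}D^\gamma\phi$,
and define $\xi$ and $\eta$ by
$$
D^\gamma(L^h\phi+f)
=\sum_{\lambda,\mu}\delta_{-h,\mu}(\ga^{\lambda\mu}\chi_\lambda)+\xi,
\qquad
D^\gamma(M^h\phi+g)=\sum_\lambda\gb^\lambda\chi_\lambda+\eta.
$$
We claim that $\|\xi\|_0\le N([\phi]+X)$ and $\|\eta\|_0\le NX$. Apart
from $D^\gamma f$, the function $\xi$ consists of terms of three kinds.
\begin{itemize}
\item[(a)] The terms with $\ga^{00}$, $\ga^{\lambda0}$ or $\ga^{0\mu}$
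contain at most one difference of $\phi$. They obey the bound because
$\delta_{-h,\mu}\phi$ is a translate of $\delta_{h,\mu}\phi$.
\item[(b)] The terms in which Leibniz's rule puts a derivative on
$\ga^{\lambda\mu}$ occur only for $s\ge1$. By \eqref{loss} their norms
are at most
$N\|\delta_{-h,\mu}\delta_{h,\lambda}\phi\|_{s-1}\le N[\phi]$.
\item[(c)] The commutators
$$
\ga^{\lambda\mu}\delta_{-h,\mu}\chi_\lambda
-\delta_{-h,\mu}(\ga^{\lambda\mu}\chi_\lambda)
=-(\delta_{-h,\mu}\ga^{\lambda\mu})\,\chi_\lambda(\cdot-h\mu)
$$
have norms at most $N[\phi]$, since $\ga^{\lambda\mu}$ is Lipschitz in
$x$.
\end{itemize}
The function $\eta$ consists of $D^\gamma(\gb^0\phi+g)$ and, for
$s\ge1$, of Leibniz terms with norms at most
$N\|\delta_{h,\lambda}\phi\|_{s-1}\le N\|\phi\|_s$. This proves the
claim.

The adjoint of $\delta_{-h,\mu}$ in $L_2$ is $-\delta_{h,\mu}$.
Therefore
\begin{multline*}
2(D^\gamma\phi,D^\gamma(L^h\phi+f))_0+\|D^\gamma(M^h\phi+g)\|_0^2\\
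\le-\int_{\bR^d}\sum_{\lambda,\mu}
(2\ga^{\lambda\mu}-\gb^{\lambda\rho}\gb^{\mu\rho})
\chi_\lambda\chi_\mu\,dx+N([\phi]+X)X.
\end{multline*}
Summing over $\gamma$ and using Assumption \ref{A3} and Young's
inequality, we get the coercivity inequality
$$
2(\phi,L^h\phi+f)_s+\|M^h\phi+g\|_s^2\le-\tfrac\kappa2[\phi]^2+NX^2.
$$

Let $X_t$ be the value of $X$ for $\phi=v_t$. It\^o's formula in
$W^s_2$ now gives
\begin{equation}\label{ito}
\|v_t\|_s^2+\frac\kappa2\int_0^t[v_r]^2\,dr
\le\|\psi\|_s^2+N\int_0^tX_r^2\,dr+Z_t,
\end{equation}
where $Z_t=2\int_0^t(v_r,M_r^{h,\rho}v_r+g_r^\rho)_s\,dw^\rho_r$. We
have $d\langle Z\rangle_t\le N\|v_t\|_s^2([v_t]^2+X_t^2)\,dt$, so by
the inequalities of Davis and Young
\begin{equation}\label{davis}
E\sup_{t\le T}|Z_t|\le\frac12E\sup_{t\le T}\|v_t\|_s^2
+NE\int_0^T([v_t]^2+X_t^2)\,dt<\infty.
\end{equation}
In particular $EZ_t=0$. Taking expectations in \eqref{ito} and applying
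Gronwall's lemma, we bound $E\int_0^T([v_t]^2+X_t^2)\,dt$ by the
right-hand side of the asserted estimate. It remains to take the
supremum in \eqref{ito} and use \eqref{davis}.
\end{proof}

Next we introduce free terms depending on $h$. A derivative in $h$ will
count as one derivative in $x$. Let $\cC^s$ be the space of maps
$F:\bR\to\bY^s$ which, for each $j=0,\dots,s$, are $j$ times
continuously differentiable as maps into $\bY^{s-j}$, and for which
$$
|F|_s:=\max_{0\le j\le s}\,\sup_{h\in\bR}
\|\partial_h^jF(h)\|_{\bY^{s-j}}<\infty.
$$
For a continuously differentiable $F:\bR\to\bY^0$ define
\begin{equation}\label{Q}
QF(h)=\int_0^1F'(\theta h)\,d\theta,
\qquad\text{so that}\qquad F(h)-F(0)=h\,QF(h).
\end{equation}
For a process $v$ let $Av$ be the map $h\mapsto(L^hv,M^hv)$.

\begin{lemma}\label{division}
Let $1\le s\le m$, $F\in\cC^s$ and $v\in\bW^{s+2}$. Then $QF$ and $QAv$
belong to $\cC^{s-1}$, and
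$$
|QF|_{s-1}\le|F|_s,\qquad |QAv|_{s-1}\le N\|v\|_{\bW^{s+2}}.
$$
\end{lemma}

\begin{proof}
For $j\le s-1$, differentiation under the integral sign in
$\bY^{s-1-j}$ gives
$\partial_h^jQF(h)=\int_0^1\theta^j(\partial_h^{j+1}F)(\theta h)\,d\theta$.
This proves the assertions on $QF$.

Translations are isometries of each $\bW^r$ and are strongly continuous
there. So for $\phi\in\bW^{r+j}$ and $y\in\bR^d$ the map
$h\mapsto\phi(\cdot+hy)\in\bW^r$ has the $j$th derivative
$((y^iD_i)^j\phi)(\cdot+hy)$, which is continuous in $(h,y)$ and whose
norm does not depend on $h$. By \eqref{avg}, for
$\lambda,\mu\in\Lambda$, the function $\delta_{h,\lambda}v$ is an
average of such maps with $\phi=\partial_\lambda v\in\bW^{s+1}$, and
$$
\delta_{h,\lambda}\delta_{-h,\mu}v=\int_0^1\!\!\int_0^1
(\partial_\lambda\partial_\mu v)
(\cdot+h(\theta_1\lambda-\theta_2\mu))\,d\theta_1\,d\theta_2
$$
is one with $\phi=\partial_\lambda\partial_\mu v\in\bW^s$. Hence,
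regarding $\bR$ as a subspace of $l_2$, the map
$h\mapsto(\delta_{h,\lambda}\delta_{-h,\mu}v,\delta_{h,\lambda}v)$ lies
in $\cC^s$ and has norm at most $N\|v\|_{\bW^{s+2}}$. We obtain $QAv$
by applying $Q$ to these maps, multiplying their components by the
coefficients $\ga^{\lambda\mu}$ and $\gb^\lambda$, and summing. The
multiplications do not depend on $h$ and are bounded in $\bY^r$ for
$r\le m-1$, so they are bounded in $\cC^{s-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}

We first obtain the expansion in Sobolev norms, where $m$ need not be
related to $d$. This corresponds to Theorem 4.1 of \cite{GK}.

\begin{theorem}\label{sobolev}
Let $k,l\ge0$ be integers with $m=l+k+1$. Then there are continuous
adapted $W^{m+1-j}_2$-valued processes $u^{(j)}$, $j=0,\dots,k$,
independent of $h$, such that $u^{(0)}=u$ and for all $h\ne0$ the
remainder in \eqref{expansion} satisfies
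$$
E\sup_{t\le T}\|R^h_t\|_l^2
+E\int_0^T\sum_{\lambda\in\Lambda}\|\delta_{h,\lambda}R^h_t\|_l^2\,dt
\le Nh^{2(k+1)}\cK_m^2.
$$
\end{theorem}

\begin{proof}
Let $F_0$ be the constant map $h\mapsto(f,g)$, and put $\psi_0=u_0$ and
$\psi_j=0$ for $j\ge1$. For $j=0,\dots,k$ define
\begin{equation}\label{recursion}
v^{(j)}=S^0(\psi_j,F_j(0)),\qquad F_{j+1}=Q(F_j+Av^{(j)}).
\end{equation}
We have $|F_0|_m\le\cK_m$. Suppose that $j\le k$, $F_j\in\cC^{m-j}$ and
$|F_j|_{m-j}\le N\cK_m$. By Theorem \ref{classical} with $s=m-j\ge1$,
the process $v^{(j)}$ is continuous in $W^{m+1-j}_2$ and
$\|v^{(j)}\|_{\bW^{m+2-j}}\le N\cK_m$. Lemma \ref{division} then gives
$F_{j+1}\in\cC^{m-j-1}$ and $|F_{j+1}|_{m-j-1}\le N\cK_m$. So the
recursion is well defined, and
\begin{equation}\label{last}
\sup_h\|F_{k+1}(h)\|_{\bY^l}\le N\cK_m.
\end{equation}

Now fix $h\ne0$ and let $z=S^h(\psi_j,F_j(h))-v^{(j)}$. Write
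$F_j(h)=(f^h,g^h)$. Subtracting the two equations in $L_2$ and using
Assumption \ref{A4}, we get $z_0=0$ and
\begin{align*}
dz={}&\big(L^hz+(f^h+L^hv^{(j)})-(f^0+L^0v^{(j)})\big)\,dt\\
&+\big(M^{h,\rho}z+(g^{h,\rho}+M^{h,\rho}v^{(j)})
-(g^{0,\rho}+M^{0,\rho}v^{(j)})\big)\,dw^\rho.
\end{align*}
By \eqref{Q} this is the scheme with free terms $hF_{j+1}(h)$.
Uniqueness yields
\begin{equation}\label{identity}
S^h(\psi_j,F_j(h))=v^{(j)}+h\,S^h(\psi_{j+1},F_{j+1}(h)).
\end{equation}
Using \eqref{identity} for $j=0,\dots,k$ in turn, we arrive at
$$
u^h=\sum_{j=0}^kh^jv^{(j)}+h^{k+1}S^h(0,F_{k+1}(h)).
$$
This is \eqref{expansion} with $u^{(j)}=j!\,v^{(j)}$. The estimate of
the last term follows from \eqref{last} and Lemma \ref{stab} with
$s=l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{sobolev} with $l=m-k-1$, and put $p=l-n>d/2$. All
terms of \eqref{expansion} are continuous adapted $W^l_2$-valued
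processes, hence continuous random fields. By \eqref{loss}, for
$\lambda\in\Lambda^n$,
\begin{equation}\label{p}
E\sup_{t\le T}\|\delta_{h,\lambda}R^h_t\|_p^2\le Nh^{2(k+1)}\cK_m^2.
\end{equation}
Sobolev's inequality on the unit ball, applied to
$\phi(x+\varepsilon\,\cdot)$ with $0<\varepsilon\le1$, gives
$$
\varepsilon^d|\phi(x)|^2
\le N\sum_{|\gamma|\le p}\int_{|y-x|<\varepsilon}|D^\gamma\phi(y)|^2\,dy.
$$
With $\varepsilon=1$ this turns \eqref{p} into \eqref{sup}.

If the grid is discrete, take $\varepsilon=\bar h$ and sum over
$x\in\bG_h$. The number of balls containing a given point is at most
the number of points of $\bG_1$ of length less than $2$, which is
finite. Thus
\begin{equation}\label{grid}
\sum_{x\in\bG_h}|\phi(x)|^2\,\bar h^d\le N\|\phi\|_p^2,
\end{equation}
and \eqref{sum} follows from \eqref{p}. By \eqref{grid}, restriction to
the grid is a bounded linear map from $W^p_2$ to $l_2(\bG_h)$. It
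therefore preserves continuity in $t$ and commutes with Lebesgue and
It\^o integrals. It also commutes with $L^h$ and $M^h$, because
$\bG_h\pm h\Lambda=\bG_h$. So the restriction of $u^h$ solves
\eqref{scheme} in $l_2(\bG_h)$. There too the equation has Lipschitz
coefficients, and its solution is unique.
\end{proof}

\begin{remark}
The proof does not use that $F_0$ is constant. Theorems \ref{main} and
\ref{sobolev} therefore hold also for schemes whose free terms are
$F_0(h)$, for any $F_0\in\cC^m$ with $F_0(0)=(f,g)$, if $|F_0|_m$
replaces $\|(f,g)\|_{\bY^m}$ in $\cK_m$.
\end{remark}

\begin{remark}
The triangular system for the coefficients was not needed, but it can
be read off from \eqref{recursion}. For constant $F_0$ and $j\ge1$ we
have $F_j=\sum_{i=1}^jQ^iAv^{(j-i)}$, and the value of $Q^i$ at $h=0$
is the $i$th Taylor coefficient. So $u^{(j)}$ solves \eqref{spde} with
zero initial value and free terms
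$\sum_{i=1}^j\binom ji(\partial_h^iAu^{(j-i)})(0)$.
\end{remark}

\end{document}
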